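\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{A Short Proof of the Coding Theorems for Lossy Packet Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Lun, M\'edard, Koetter, and Effros (\emph{Proc.\ IEEE Int.\ Symp.\
Information Theory}, 2005) showed that random linear coding achieves the
multicast capacity of a lossy wireline or wireless packet network
whenever packet receptions have average rates.  We prove their theorems
with a single union bound, taken over a test vector and a nested
sequence of cuts.  The proof uses no flows, no queueing theory, and no
earlier coding theorem, and it is the same for wireline and wireless
networks and for every finite field.  For Poisson traffic with i.i.d.\
losses, the same bound gives their error exponent and extends it to
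every fixed field size.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the coding theorems of Lun, M\'edard,
Koetter, and Effros \cite{lmke05}.  They concern the scheme of
\cite{lme04}, in which every node stores what it receives and transmits
random linear combinations of what it has stored.  The theorems say that
this scheme achieves the min-cut rate, assuming of the reception
processes only that they have average rates.  The proof in \cite{lmke05}
decomposes a maximum flow into paths, matches innovative packets on each
path with jobs in a queueing network, and finds the fluid limit of that
network by solving a Skorohod problem.  The journal version
\cite{lmke08} follows the same route, and also covers fixed field sizes.

Two other approaches are known.  Wu \cite{wu06} and Haeupler, Kim, and
M\'edard \cite{hkm11} expand the network in time.  To obtain the
theorems in this way, one represents the scheme as a code on a large
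acyclic network, invokes the random coding theorem of Ho et al.\
\cite{hmk06}, which calls for a large field, and then evaluates the
minimum cut of the expanded network asymptotically.  The second
approach, and the one closest to ours, is the projection analysis of
Haeupler \cite{hae11}.  It fixes a vector $u$, follows the set of nodes
that hold a packet not orthogonal to $u$, and takes a union bound over
$u$.  What remains is to bound the tail of a flooding time, which is
done model by model in \cite{hae11} and taken as a hypothesis in
\cite{hca12}.  The min-cut bound of \cite{hae11} is for randomly drawn
transmissions and holds up to a constant factor; sharp constants are
obtained for some other models, by counting the rounds in which flooding
fails to advance \cite[Section VII-B]{hae11}.

We take the test vector $u$, and the union bound over it, from Haeupler.
We also use an older observation, that a growing set of nodes can change
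only a bounded number of times.  It underlies the treatment of cyclic
networks by Ahlswede et al.\ \cite{acl00}, and a related argument
appears in \cite{adt07}.  Dividing time into intervals is likewise a
familiar device, used for line networks in \cite{heb12}.  Our
contribution is to combine these ideas so that no flooding time and no
expanded network has to be analyzed.  We look at the set of nodes only
at a \emph{fixed} number of instants.  It then has finitely many
possible histories, however long the scheme runs, and each history is
ruled out directly by the definition of an average rate.  The complete
proof is Lemma~\ref{lem:main} and the paragraph that follows it.

\section{Network model}
\label{sec:model}

The model is that of \cite{lmke05}.  A wireline network
$(\mathcal{G},z)$ consists of a finite directed graph
$\mathcal{G}=(\mathcal{N},\mathcal{A})$, which may have cycles, and a
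finite rate $z_{ij}$ for each arc.  The number $A_{ij}(\tau)$ of packets
received on arc $(i,j)$ during $[0,\tau]$ satisfies
$A_{ij}(\tau)/\tau\to z_{ij}$ a.s.\ as $\tau\to\infty$.  A packet that
is not lost arrives intact, at the moment of its injection.  We put
$n:=|\mathcal{N}|$.

A wireless network $(\mathcal{H},z)$ has hyperarcs $(i,J)$, with
$J\subset\mathcal{N}$, in place of arcs.  For $L\subset J$, the number
$A_{iJL}(\tau)$ of packets injected on $(i,J)$ during $[0,\tau]$ whose
set of receivers is exactly $L$ satisfies
$A_{iJL}(\tau)/\tau\to z_{iJL}$ a.s.

By the \emph{schedule} we mean the times, senders, and receivers of all
packets, together with an order in which simultaneous packets are
formed.  The schedule may be correlated in any way over time and across
links, but it is given independently of the coding coefficients.  This
independence is implicit in \cite{lmke05} and cannot simply be dropped:
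a link that erased exactly those packets that involve the first message
packet would have a positive rate and would never deliver that packet.

A \emph{cut} between a source $s$ and a sink $t$ is a set
$Q\subset\mathcal{N}$ with $s\in Q$ and $t\notin Q$, and
$\mathcal{Q}(s,t)$ is the set of these cuts.  A packet \emph{crosses}
$Q$ if it is sent by a node in $Q$ and received by at least one node
outside $Q$.  Let $A_Q(\tau)$ count the packets that cross $Q$ during
$[0,\tau]$.  This is a finite sum of the processes above, so
\begin{equation}
\lim_{\tau\to\infty}\frac{A_Q(\tau)}{\tau}=z(Q)\qquad\text{a.s.},
\label{eqn:rate}
\end{equation}
where, in a wireline network,
\begin{equation}
z(Q):=\sum_{(i,j)\in\mathcal{A}:\ i\in Q,\ j\notin Q} z_{ij},
\label{eqn:wireline}
\end{equation}
and, in a wireless network,
\begin{equation}
z(Q):=\sum_{(i,J)\in\mathcal{A}:\ i\in Q}\ \
\sum_{L\subset J:\ L\not\subset Q} z_{iJL}.
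\label{eqn:wireless}
\end{equation}
For a sink $t$ and a set of sinks $T$, we write
\[
C_t:=\min_{Q\in\mathcal{Q}(s,t)}z(Q),\qquad C:=\min_{t\in T}C_t .
\]

\section{Coding scheme}

The source starts with $K$ message packets $w_1,\ldots,w_K$, which are
vectors over $\mathbb{F}_q$, and the other nodes start with empty
memories.  Nodes keep every packet they receive.  To inject a packet, a
node holding $y_1,\ldots,y_\ell$ forms $x=\sum_l\alpha_l y_l$, with
fresh, independent, uniform coefficients $\alpha_l\in\mathbb{F}_q$.  (An
empty sum is zero.)  Each packet $x$ carries its \emph{global encoding
vector} $\gamma(x)\in\mathbb{F}_q^K$, which is formed by the same linear
operations, starting from the unit vectors, so that
$x=\sum_k\gamma_k(x)w_k$.

At time $\Delta$, a sink decodes if the global encoding vectors that it
holds span $\mathbb{F}_q^K$, and otherwise it fails.  We write $p_t$ for
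the probability that sink $t$ fails, and $p_e$ for the probability that
some sink in $T$ fails.  For rate $R$, we take
$K=\lceil R\Delta\rceil$.

\section{Coding theorems}

We show that $p_e\to0$ as $\Delta\to\infty$ whenever $0<R<C$, for any
fixed $q$.  As noted in \cite{lmke05}, the cut-set bound excludes rates
above $C$, so this is what it means for the scheme to achieve capacity.

\subsection{Wireline networks}

\subsubsection{Unicast connections}
\label{sec:unicast}

Fix a sink $t$.  For non-zero $u\in\mathbb{F}_q^K$, say that a packet
$x$ \emph{detects} $u$ if $\gamma(x)\cdot u\neq0$, and that a node
detects $u$ if it holds such a packet.  (This is the notion of
``knowing'' in \cite{hae11}.)  The source detects every non-zero $u$,
and $t$ fails if and only if there is a non-zero $u$ that it does not
detect at time $\Delta$.  If a node that detects $u$ forms a packet $x$,
then
\[
\gamma(x)\cdot u=\sum_l\alpha_l\,\bigl(\gamma(y_l)\cdot u\bigr)
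\]
is a non-zero linear form in the fresh coefficients $\alpha_l$, and is
therefore uniform on $\mathbb{F}_q$.  Thus, given the schedule and all
earlier coefficients,
\begin{equation}
\text{$x$ fails to detect $u$ with probability $1/q$.}
\label{eqn:miss}
\end{equation}

Take a positive integer $B$, put $\tau_b:=b\Delta/B$, and call
$(\tau_{b-1},\tau_b]$ the $b$th \emph{epoch}, for $b=1,\ldots,B$.  A
\emph{chain} $\mathbf{Q}$ is a nested sequence
$Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_B$ of cuts in
$\mathcal{Q}(s,t)$.  A chain is specified by saying when, if ever, each
node joins it, so there are at most $(B+2)^n$ chains.  Epoch $b$ is
\emph{quiet} for $\mathbf{Q}$ if $Q_{b-1}=Q_b$.  Every other epoch adds
a node, so at least $B-n$ epochs are quiet.  Let
\begin{equation}
N(\mathbf{Q}):=\sum_{b\ \text{quiet}}
\bigl(A_{Q_b}(\tau_b)-A_{Q_b}(\tau_{b-1})\bigr)
\label{eqn:count}
\end{equation}
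be the number of packets that cross the current cut during a quiet
epoch.  This number depends on the schedule, but not on the
coefficients.

\begin{Lem}
\label{lem:main}
For every $\Delta$, $K$, and $B$,
\[
p_t\le\sum_{\mathbf{Q}}
\mathbb{E}\left[\min\bigl\{1,\,q^{K-N(\mathbf{Q})}\bigr\}\right],
\]
where the sum is over all chains.
\end{Lem}

\begin{IEEEproof}
Condition on the schedule.  Say that $u$ \emph{follows} $\mathbf{Q}$ if,
for every $b$, the set of nodes that detect $u$ after all receptions in
$[0,\tau_b]$ is $Q_b$.  If $t$ fails, then some non-zero $u$ is detected
by $s$ from the start and is still not detected by $t$ at time $\Delta$.
Since memories only grow, this $u$ follows some chain.

Now fix $u\neq0$ and $\mathbf{Q}$, and let $x_1,\ldots,x_N$ be the
$N=N(\mathbf{Q})$ packets counted in (\ref{eqn:count}), in the order in
which they are formed.  Let $F_k$ be the event that the sender of $x_k$
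detects $u$ when it forms $x_k$, while $x_k$ does not detect $u$.  If
$u$ follows $\mathbf{Q}$, then every $F_k$ occurs.  Indeed, $x_k$ is
sent during a quiet epoch $b$ by a node in $Q_b=Q_{b-1}$, which detected
$u$ before the epoch began, and it is received by a node outside $Q_b$,
which does not detect $u$ when the epoch ends.  The events
$F_1,\ldots,F_{k-1}$ and the memory of the sender of $x_k$ are
determined before the coefficients of $x_k$ are drawn, so
(\ref{eqn:miss}) gives
\[
\Pr(F_1\cap\cdots\cap F_k)\le q^{-1}\Pr(F_1\cap\cdots\cap F_{k-1}).
\]
Hence $u$ follows $\mathbf{Q}$ with probability at most $q^{-N}$, and
some non-zero $u$ follows $\mathbf{Q}$ with probability at most
$\min\{1,q^{K-N}\}$.  Sum over chains and average over the schedule.
\end{IEEEproof}

Suppose that $0<R<C_t$, and fix $B$ so large that $(1-n/B)C_t>R$.  The
set of chains is then finite and does not depend on $\Delta$.  For each
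chain, (\ref{eqn:rate}) gives
\[
\lim_{\Delta\to\infty}\frac{N(\mathbf{Q})}{\Delta}
=\sum_{b\ \text{quiet}}\frac{z(Q_b)}{B}
\ge\Bigl(1-\frac{n}{B}\Bigr)C_t>R\quad\text{a.s.}
\]
Since $K/\Delta\to R$, we have $K-N(\mathbf{Q})\to-\infty$ a.s.  By
bounded convergence, each of the finitely many terms in
Lemma~\ref{lem:main} tends to zero, and so $p_t\to0$.

\subsubsection{Multicast connections}

The operation of the nodes does not depend on which of them are sinks.
Hence, if $0<R<C$, then $p_e\le\sum_{t\in T}p_t\to0$.  We have proved
the following, which contains \cite[Theorem 1]{lmke05}.

\begin{Thm}
\label{thm:wireline}
Let $(\mathcal{G},z)$ be a lossy wireline packet network with source $s$
and sinks $T$, and let $\mathbb{F}_q$ be any finite field.  If
\[
0<R<\min_{t\in T}\ \min_{Q\in\mathcal{Q}(s,t)}z(Q),
\]
with $z(Q)$ given by (\ref{eqn:wireline}), then random linear coding
delivers $\lceil R\Delta\rceil$ message packets to all sinks by time
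$\Delta$, with probability tending to $1$ as $\Delta\to\infty$.  In
particular, it achieves rates arbitrarily close to the min-cut rate with
arbitrarily small error probability.
\end{Thm}

\subsection{Wireless packet networks}

Nothing above requires a packet to have only one receiver.  A broadcast
packet that crosses a cut is counted once in (\ref{eqn:count}), however
many nodes hear it, and any one of its receivers outside the cut serves
in the proof of Lemma~\ref{lem:main}.  The rates enter only through
(\ref{eqn:rate}).  The same proof therefore gives the following, which
contains \cite[Theorem 2]{lmke05}.

\begin{Thm}
\label{thm:wireless}
Theorem~\ref{thm:wireline} holds for every lossy wireless packet network
$(\mathcal{H},z)$, with $z(Q)$ given by (\ref{eqn:wireless}).
\end{Thm}

\section{Error exponents for Poisson traffic with i.i.d.\ losses}

The coding theorems are now proved.  We go on to show that
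Lemma~\ref{lem:main} also yields the error exponent, which is derived in
\cite{lmke05}, for $q\to\infty$, from Jackson networks and Burke's
theorem.  In this section the processes $A_{ij}$, or $A_{iJL}$, are
independent Poisson processes, and logarithms are natural.  Fix $0<R<C$,
and put
\[
r:=\max\{R,\,C/q\},\qquad \theta:=\log(C/r),
\]
so that $0<\theta\le\log q$.

For the upper bound on $p_e$, take $B=\lceil\Delta\rceil$.  Each sink
has at most $(\Delta+3)^n$ chains.  The epochs are disjoint, so each
$N(\mathbf{Q})$ is a Poisson random variable, and its mean is at least
$(B-n)C\Delta/B\ge C(\Delta-n)$.  Now
$\min\{1,q^{a}\}\le e^{\theta a}$ for all real $a$, and a Poisson
variable $N$ of mean $\lambda$ has
\[
\mathbb{E}[e^{-\theta N}]=e^{-\lambda(1-e^{-\theta})}
=e^{-\lambda(1-r/C)}.
\]
Lemma~\ref{lem:main} therefore gives
\begin{equation}
p_e\le|T|\,(\Delta+3)^n\exp\bigl(\theta K-(C-r)(\Delta-n)\bigr).
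\label{eqn:upper}
\end{equation}

For the lower bound, we refine the cut argument of \cite{lmke05}.
Choose $t\in T$ and $Q\in\mathcal{Q}(s,t)$ with $z(Q)=C$, and let
$m:=\lceil r\Delta\rceil-1\ge K-1$.  Condition on a schedule in which
exactly $m$ packets cross $Q$ by time $\Delta$.  Once the first $K-1$ of
them have been formed, select by a fixed rule a non-zero $u$ that none
of these $K-1$ detects.  Each later crossing packet fails to detect $u$
with conditional probability $1/q$ if its sender detects $u$, and with
conditional probability $1$ otherwise.  So, with probability at least
$q^{-(m-K+1)}$, no crossing packet detects $u$.  In that case $t$ fails,
because every packet held outside $Q$ is a linear combination of packets
that crossed $Q$.  As $A_Q(\Delta)$ is Poisson with mean $C\Delta$,
\begin{equation}
p_e\ge e^{-C\Delta}\,\frac{(C\Delta)^m}{m!}\;q^{-(m-K+1)}.
\label{eqn:lower}
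\end{equation}

The right-hand side of (\ref{eqn:upper}) decays in $\Delta$ with
exponent $C-r-R\theta$.  By Stirling's formula, that of
(\ref{eqn:lower}) decays with exponent $C-r-r\theta+(r-R)\log q$.  These
exponents are equal, since either $r=R$ or $\theta=\log q$.  This gives
our last result.

\begin{Thm}
For unicast or multicast over a wireline or wireless network with
Poisson traffic and i.i.d.\ losses, for every field size $q$, and for
$0<R<C$,
\[
\lim_{\Delta\to\infty}\frac{-\log p_e}{\Delta}=
\begin{cases}
C-R-R\log(C/R), & R\ge C/q,\\
C(1-1/q)-R\log q, & R\le C/q.
\end{cases}
\]
\end{Thm}

The first expression is the exponent of \cite{lmke05}.  When $q\ge C/R$,
neither (\ref{eqn:upper}) nor (\ref{eqn:lower}) involves $q$.  The
convergence is therefore uniform over such fields, which covers the
limit $q\to\infty$ taken in \cite{lmke05} and shows that a field of size
at least $C/R$ already attains it.  Below the rate $C/q$ the exponent is
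a straight line, as the classical random coding exponent is below the
critical rate \cite{gal65}.

\end{document}
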